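# Continuous colorings of the binary shift without the Local Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernshteyn proved that the free part of the binary shift is weakly contained in every nonempty free zero-dimensional action of a countably infinite group. He deduced that a local coloring problem has a continuous solution on this free part exactly when it has an $O(\log^*n)$-round distributed algorithm. His proof rests on a continuous Lovász Local Lemma. We replace that machinery with a greedy rule: each marker in turn writes a word that appears nowhere else nearby. This gives short proofs of both results at full strength, and of the Seward–Tucker-Drob theorem.

## 1. Introduction

Let $\Gamma$ be a countably infinite group. A **free space** is a zero-dimensional Polish space with a free continuous action of $\Gamma$. We identify $k$ with $\{0,\dots,k-1\}$ and let $\Gamma$ act on $k^\Gamma$ by $(\gamma y)(\delta)=y(\delta\gamma)$. A **subshift** is a closed invariant subset of $k^\Gamma$.

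The points of $2^\Gamma$ with trivial stabilizer form the set $\mathrm{Free}(2^\Gamma)$. It is the intersection of the dense open sets $\{y:\gamma y\ne y\}$, $\gamma\neq1$, so it is dense and is a free space.

A **pattern** is a map $p:A\to k$ with $A\subset\Gamma$ finite. It **occurs** in $f:X\to k$ if some $x\in X$ satisfies $f(ax)=p(a)$ for all $a\in A$. Let $\mathcal P_A(f)$ be the set of patterns with domain $A$ that occur in $f$.

The main theorem is Bernshteyn's topological Abért–Weiss theorem.

**Theorem A** ([B1, Theorem 1.11]). *Let $X$ be a nonempty free space. For every continuous $f:\mathrm{Free}(2^\Gamma)\to k$ and every finite $A\subset\Gamma$, there is a continuous $g:X\to k$ with $\mathcal P_A(g)=\mathcal P_A(f)$.*

We also prove its two companions. The graph terminology in Theorem C is recalled in Section 4.

**Theorem B** (Seward–Tucker-Drob [ST]; [B1, Theorem 1.9]). *There is a subshift $Y\subseteq\mathrm{Free}(2^\Gamma)$ to which every free Borel action of $\Gamma$ on a standard Borel space has an equivariant Borel map.*

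**Theorem C** ([B1, Theorems 1.12, 1.14, 1.15]). *For a finite set $\mathcal P$ of patterns with values in $k$, the following are equivalent.*

1. *$\mathrm{Free}(2^\Gamma)$ has a continuous $k$-coloring avoiding $\mathcal P$, meaning that no member of $\mathcal P$ occurs in it.*
2. *Every free space has such a coloring.*

*If $S\subset\Gamma$ is finite and the patterns are $S$-connected, these are also equivalent to each of the following.*

3. *Some graph in Bernshteyn's family $\mathscr H$ of finite graphs has a $k$-coloring avoiding $\mathcal P$.*
4. *All but finitely many graphs in $\mathscr H$ have one.*
5. *A deterministic LOCAL algorithm finds a $k$-coloring avoiding $\mathcal P$ of any $n$-vertex labeled subgraph of the Cayley graph of $(\Gamma,S)$ in $O(\log^*n)$ rounds.*

### Previous proofs

Gao, Jackson and Seward [GJS] constructed nonempty free subshifts for all countable groups. Seward and Tucker-Drob extended their long construction to prove Theorem B. Their method makes a set of markers recognizable from the coloring. Short proofs that nonempty free subshifts exist were given in [ABT] and [R], but those papers do not construct Borel or continuous maps.

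The simplest proofs of Theorems A–C that I know are those in [B1]. They first establish a continuous Local Lemma. They then encode blocks of bits as variables of a constraint satisfaction problem, and bound its order, degree and failure probability. The later extensions [B3] and [BCG+] also use this Local Lemma. As reported in [B1], Seward independently obtained (1)⇔(2)⇔(5) by the methods of [GJS, ST].

### What is new

The theorems are known, and the contribution is the proof.

Bernshteyn requires every marker to look different from nearby points *in the final coloring*. These requirements interfere with each other, and the Local Lemma reconciles them. We ask only that a marker meet its requirement *on its own turn*. A later marker may destroy its work, but in doing so it creates a substitute that can never be destroyed. Thus we need no Local Lemma, conditional probabilities or recognizable sets.

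There are three further simplifications.

- The markers themselves form the reserve for the next stage, so no separate splitting of syndetic sets is needed.
- Theorem A follows by extending $f$ to an open set and planting one word. This replaces the approximation argument of [B1, §4.C].
- The distributed algorithm is a single formula. It replaces the auxiliary graph coloring and the staged procedure of [B1, §5.C].

The induction with a syndetic reserve and the comparison of polynomial with exponential growth come from [GJS, ST]. The separated blocks and the exponential estimate for one pair of points follow [B1, Lemma 4.1]. The compact product space in Section 4 is used as in [B1], which credits Elek [E].

Beyond elementary topology, we use only the standard change of topology for Borel actions (in Theorem B) and Cole–Vishkin color reduction (in Theorem C). The continuous Local Lemma is never used, but the appendix gives a short proof of it too.

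## 2. The recoloring lemma

Let $X$ be a free space and $F\subset\Gamma$ a finite set. A set $U\subseteq X$ is **$F$-syndetic** if $Fx$ meets $U$ for every $x\in X$. It is **$F$-separated** if $y\notin Fx$ for all distinct $x,y\in U$.

We start with the standard marker lemma, which goes back to [KST].

**Lemma 1.** *Let $F$ be finite and symmetric, with $1\in F$. Every clopen $U\subseteq X$ can be partitioned into $|F|$ clopen $F$-separated sets, some possibly empty. The first of them, $Z$, satisfies $U\subseteq FZ$.*

*Proof.* By freeness, every point has an $F$-separated clopen neighborhood. Hence $U$ has a countable partition into $F$-separated clopen sets. Treat these sets in order, giving each point $x$ the least color not yet used in $Fx$. This uses at most $|F|$ colors. By induction the coloring is continuous on each piece, and hence on $U$. If $x$ does not get the first color, then some point of $Fx$ has it. ∎

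The next lemma is the heart of the paper.

**Lemma 2.** *For every finite $F\subset\Gamma$ and every $\gamma\ne1$, there is a finite $N\subset\Gamma$ with the following property.*

*Let $X$ be a free space, $U\subseteq X$ a clopen $F$-syndetic set, and $h:X\to2$ a continuous coloring. Then there are a clopen $N^5$-syndetic set $Z\subseteq U$ and a continuous $h':X\to2$, equal to $h$ outside $U\setminus Z$, such that for every $x\in X$ some $\sigma\in N^8$ satisfies*

$$\sigma x,\ \sigma\gamma x\notin Z\qquad\text{and}\qquad h'(\sigma x)\ne h'(\sigma\gamma x).\tag{$*$}$$

*Proof.* **Markers.** Take $m+2$ pairwise disjoint right translates of $F$. Let $N$ consist of their elements, the inverses of those elements, and $1,\gamma,\gamma^{-1}$. Since $|N|\le2(m+2)|F|+3$, we can fix $m$ so large that
$$|N|^{15}<2^{m/2}.$$
Every set $Nx$ contains at least $m+2$ points of $U$.

By Lemma 1, there is a clopen $N^4$-separated set $Z\subseteq U$ with $U\subseteq N^4Z$. This set is $N^5$-syndetic. Call its points **markers**, and define the **block** of a marker $z$ to be
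$$B_z=(Nz\cap U)\setminus\{z\}.$$
By separation, blocks contain no markers, each set $Ny$ contains at most one marker, and

$$\text{no block other than }B_z\text{ meets }N^3z.\tag{$**$}$$

Say that a coloring **distinguishes** $a$ from $b$ if, for some $\nu\in N$, the points $\nu a$ and $\nu b$ lie outside $Z$ and have different colors.

**One move.** *Whatever the current coloring is, we can recolor $B_z$ so that $z$ is distinguished from every other point of $N^{15}z$.*

Fix such a point $y$. At least $m$ elements $\nu\in N$ satisfy both $\nu z\in B_z$ and $\nu y\notin Z$. A recoloring that does not distinguish $z$ from $y$ gives $\nu z$ and $\nu y$ equal colors for all these $\nu$.

Regard these equalities as linear equations over $\mathbb F_2$ in the colors on $B_z$. Since $\nu z\ne\nu y$, at least $m$ unknowns appear, with at most two in each equation. A maximal independent set of rows of the coefficient matrix involves all these unknowns, so the rank is at least $m/2$.

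Thus $y$ rules out at most a fraction $2^{-m/2}$ of the recolorings. There are fewer than $2^{m/2}$ points $y$, so some recoloring remains.

**The algorithm.** Use Lemma 1 to partition $Z$ into finitely many clopen $N^{17}$-separated sets. Starting from $h$, treat these sets in order. Each marker in the current set makes the lexicographically first valid move, for a fixed ordering of $N$.

The move at $z$ depends only on the colors and the sets $U,Z$ within $N^{16}z$. Hence simultaneous moves do not interfere, and the coloring stays continuous. Let $h'$ be the final coloring.

**Verification.** Given $x$, choose $\beta\in N^5$ such that $z=\beta x$ is a marker. Put $y=\beta\gamma x$, a point of $N^{11}z\setminus\{z\}$. The move at $z$ distinguishes $z$ from $y$, and by $(**)$ the colors on $Nz$ never change again. If no later move touches $Ny$, then $(*)$ holds with some $\sigma\in N\beta$.

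Otherwise some later marker has the form $z'=\tau y$ with $\tau\in N^2$. Put $y'=\tau z$. Then
$$z'=\tau\beta\gamma x,\qquad y'=\tau\beta x=(\tau\beta)\gamma^{-1}(\tau\beta)^{-1}z'\in N^{15}z'\setminus\{z'\}.$$
So the move at $z'$ distinguishes $z'$ from $y'$. Since $Ny'\subseteq N^3z$, property $(**)$ shows that only $B_z$ and $B_{z'}$ can meet $Ny'\cup Nz'$. Both blocks now have their final colors. Hence $(*)$ holds with some $\sigma\in N\tau\beta\subseteq N^8$. ∎

## 3. Proofs of Theorems A and B

A coloring $h:X\to2$ defines an equivariant map $\pi_h:X\to2^\Gamma$ by $\pi_h(x)(\delta)=h(\delta x)$.

**Proposition 3.** *For every finite $F_0\subset\Gamma$, there are subshifts $Y_1\supseteq Y_2\supseteq\cdots$ of $2^\Gamma$, with $\bigcap_nY_n\subseteq\mathrm{Free}(2^\Gamma)$, that have the following property.*

*Let $X$ be a free space, $U_0\subseteq X$ a clopen $F_0$-syndetic set, and $h_0:X\to2$ a continuous coloring. Then there is a pointwise convergent sequence of continuous colorings $h_n:X\to2$, all equal to $h_0$ outside $U_0$, with $\pi_{h_n}(X)\subseteq Y_n$.*

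*Proof.* Enumerate $\Gamma\setminus\{1\}$ as $\gamma_1,\gamma_2,\dots$. Let $N_n$ be given by Lemma 2 for $F_{n-1}$ and $\gamma_n$, and put $F_n=N_n^5$. Define
$$Y_n=\{y\in2^\Gamma:\ \forall i\le n\ \ \forall\delta\in\Gamma\ \ \exists\sigma\in N_i^8\quad y(\sigma\delta)\ne y(\sigma\gamma_i\delta)\}.$$
These sets are closed, invariant and decreasing. Taking $\delta=1$ shows that $\gamma_n$ fixes no point of $Y_n$.

Apply Lemma 2 to $(U_{n-1},h_{n-1})$, and call the resulting pair $(U_n,h_n)$. Stage $n$ changes colors only on $U_{n-1}\setminus U_n$, so each point changes color at most once. The witnesses to $(*)$ at stage $i$ lie outside $U_i$ and so keep their colors afterwards. Therefore $\pi_{h_n}(X)\subseteq Y_n$. ∎

**Proof of Theorem B.** Take $F_0=\{1\}$ and $Y=\bigcap_nY_n$. Every Borel action of a countable group on a standard Borel space $X$ is continuous for some zero-dimensional Polish topology with the same Borel sets [K, §13]. Apply Proposition 3 with $U_0=X$ and $h_0=0$. The limit $h=\lim h_n$ is Borel, and $\pi_h(x)=\lim\pi_{h_n}(x)\in Y$ for every $x$. ∎

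**Proof of Theorem A.** Enlarging $A$, we may assume that $1\in A$.

*Extend $f$.* Let $O\subseteq2^\Gamma$ be the union of all cylinder sets on whose free points $f$ is constant. By continuity, $O$ contains $\mathrm{Free}(2^\Gamma)$. Two intersecting cylinders share a free point, so $f$ extends to a continuous map $\bar f:O\to k$. The nonempty open sets
$$O_p=\{y:\ ay\in O\text{ and }\bar f(ay)=p(a)\text{ for all }a\in A\},\qquad p\in\mathcal P_A(f),$$
lie in $O$ and cover $\mathrm{Free}(2^\Gamma)$.

*Plant one word.* Choose a cylinder inside each $O_p$, and place the defining words on disjoint right translates of their domains. This gives a finite word $w:D\to2$ such that the orbit of any $y\in2^\Gamma$ extending $w$ meets every $O_p$.

Choose $t\in\Gamma$ with $tD\cap D=\varnothing$. By freeness, there is a nonempty clopen $V\subseteq X$ whose translates $\delta V$, for $\delta\in D\cup tD$, are pairwise disjoint. Let $h_0$ equal $w(\delta)$ on $\delta V$ for $\delta\in D$, and $0$ elsewhere. The set $U_0=X\setminus DV$ is $\{1,t\}$-syndetic, because $x$ and $tx$ cannot both lie in $DV$.

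*Conclude.* Apply Proposition 3 with $F_0=\{1,t\}$. By compactness, $Y_n\subseteq\bigcup_pO_p$ for some $n$. Thus $g=\bar f\circ\pi_{h_n}$ is defined and continuous, and $\mathcal P_A(g)\subseteq\mathcal P_A(f)$. For $x\in V$, the point $\pi_{h_n}(x)$ extends $w$. Its orbit meets every $O_p$, which gives the reverse inclusion. ∎

## 4. Proof of Theorem C

Theorem A, with $A$ containing the domains of all the patterns, gives (1)⇒(2). The converse is trivial.

### Definitions

We may assume that $S=S^{-1}$ and $1\notin S$. Put $\bar S=S\cup\{1\}$. The Cayley graph has an edge labeled $\sigma$ from $v$ to $\sigma v$, for each $v\in\Gamma$ and $\sigma\in S$. The same rule makes any free space a labeled graph. Homomorphisms preserve edges and labels.

A pattern $p:A\to k$ is **$S$-connected** if $A$ induces a connected subgraph of the Cayley graph. It **occurs** in a coloring $f$ of a labeled graph $G$ if $p=f\circ\varphi$ for some homomorphism $\varphi:A\to G$. Translating on the right, we may assume that every pattern in $\mathcal P$ has $1$ in its domain.

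For finite $D\supseteq\bar S$, the graph $H_{D,n}$ has the injections $q:D\to n$ as its vertices. It has an edge labeled $\sigma$ from $q$ to $q'$ when
$$q(\delta\sigma)=q'(\delta)\qquad\text{whenever }\delta,\delta\sigma\in D.$$
Fix finite sets $\bar S\subseteq L_0\subset L_1\subset\cdots$ with union $\Gamma$, and integers $n_i\ge2$ with $n_i\ge|L_i|^{2\log^*n_i}$. Here $\log^*$ is the iterated logarithm. The family $\mathscr H$ of [B1] consists of the graphs $H_{D_i,n_i}$, where $D_i=L_i^{\log^*n_i}$.

In the deterministic **LOCAL model**, the vertices of an $n$-vertex graph have distinct identifiers in $\{1,\dots,n\}$. A $T$-round algorithm determines each vertex's output from $n$ and its radius-$T$ ball, including labels and identifiers. It must succeed for every assignment of identifiers.

### Coloring the finite graphs

We use the color reduction of Cole and Vishkin [CV]:

> There is an absolute constant $C$ such that, for $n\ge2$ and $\ell=\log^*n+C$, some map $\chi:n^{\ell+1}\to6$ satisfies $\chi(a_0,\dots,a_\ell)\ne\chi(a_1,\dots,a_{\ell+1})$ whenever $a_j\ne a_{j+1}$ for all $j$.

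To obtain $\chi$, replace $a_j$ by the position and value of its first binary digit that differs from the corresponding digit of $a_{j+1}$. Consecutive terms remain different, the sequence shortens by one, and the alphabet size becomes $2\lceil\log_2n\rceil$. Iterate until at most six symbols remain.

**Lemma 4.** *Assume (2). There are a finite $L\subset\Gamma$ and sets $\bar S\subseteq E_n\subseteq L^{\log^*n}$, with $|E_n|=O(\log^*n)$, such that $H_{D,n}$ has a $k$-coloring avoiding $\mathcal P$ whenever $n\ge3$ and $D\supseteq E_n$.*

*Proof.* With the diagonal action,
$$K=\prod_{\gamma\ne1}\{c_\gamma\in6^\Gamma:\ c_\gamma(\gamma\delta)\ne c_\gamma(\delta)\text{ for all }\delta\}$$
is a compact free space. So it has a continuous coloring $f$ avoiding $\mathcal P$. By compactness, there is a finite $R\subset\Gamma$ such that $f(c)$ depends only on the values $c_\gamma(\delta)$ with $\gamma,\delta\in R$. Enlarge $R$ to contain $\bar S$ and $AA^{-1}$ for each pattern domain $A$. Put
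$$W=\{\gamma^j\delta:\ \gamma,\delta\in R,\ 0\le j\le\ell\},\qquad E_n=WR,\qquad L=R^{C+3}.$$
Then $|E_n|\le(\ell+1)|R|^3$ and $\bar S\subseteq E_n\subseteq R^{\ell+2}\subseteq L^{\log^*n}$.

Let $q$ be a vertex of $H_{D,n}$. For each $\gamma\ne1$, extend $q$ greedily to $q_\gamma:\Gamma\to n$ so that $q_\gamma(\gamma\delta)\ne q_\gamma(\delta)$ for all $\delta$. This is possible because $q$ is injective and $n\ge3$. Define $c^q\in K$ by
$$c^q_\gamma(\delta)=\chi\bigl(q_\gamma(\delta),q_\gamma(\gamma\delta),\dots,q_\gamma(\gamma^\ell\delta)\bigr),$$
and give $q$ the color $f(c^q)$.

Suppose that a pattern $p:A\to k$ in $\mathcal P$ occurs through a homomorphism $\varphi$, and put $q=\varphi(1)$. Fix $a\in A$ and $w\in W$. The function $b\mapsto\varphi(b)(wab^{-1})$ is defined on $A$ and is constant along edges, so it is constant. Taking $b=a$ and $b=1$ gives $\varphi(a)(w)=q(wa)$.

It follows that $c^{\varphi(a)}$ and $a\,c^q$ agree on all the coordinates that determine $f$. Hence $f(a\,c^q)=p(a)$ for every $a\in A$, contradicting the choice of $f$. ∎

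### The remaining implications

**(2)⇒(4)⇒(3).** For large $i$ we have $L\subseteq L_i$ and $n_i\ge3$, so Lemma 4 applies. The second implication is trivial.

**(3)⇒(2).** Every $H_{D,n}\in\mathscr H$ has $n\ge|D|^2$. On a free space $X$, Lemma 1 applied to $DD^{-1}$ gives a continuous $c:X\to n$ that is injective on each set $Dx$. The map $x\mapsto(c(\delta x))_{\delta\in D}$ is a continuous homomorphism $X\to H_{D,n}$. Pull the coloring back along it.

**(2)⇒(5).** Let $G$ be an $n$-vertex labeled subgraph of the Cayley graph. Let $m\ge3$ be least with $m\ge n|E_m|$, and put $D=E_m$. For large $n$ we have $m\le n^2$, so $|D|=O(\log^*n)$. Identify $\{1,\dots,n\}\times D$ with a subset of $m$.

For a vertex $v$ and $\delta\in D$, put $g=\delta v$. Consider the component of $v$ in the subgraph of $G$ induced by $V(G)\cap D^{-1}g$. Let $u$ be its vertex with the least identifier, and set
$$q_v(\delta)=\bigl(\mathrm{Id}(u),\ gu^{-1}\bigr).$$

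The component has at most $|D|$ vertices. For any vertex $u'$, the labels on a path from $v$ to $u'$ determine $gu'^{-1}=\delta vu'^{-1}$. So $v$ can find the component and compute $q_v$ in $|D|$ rounds.

The value $q_v(\delta)$ determines $u$, then $g$, then $\delta$. Thus $q_v$ is injective. If $v$ and $\sigma v$ are adjacent in $G$ and $\delta,\delta\sigma\in D$, then $q_v(\delta\sigma)$ and $q_{\sigma v}(\delta)$ use the same $g$ and the same component, so they are equal.

Therefore $v\mapsto q_v$ is a homomorphism $G\to H_{D,m}$. Each vertex $v$ outputs the color that Lemma 4 assigns to $q_v$.

**(5)⇒(2).** This is the usual simulation argument (compare [B2, E]). Let the algorithm take $T(n)$ rounds, and choose $r$ so that all pattern domains lie in $\bar S^r$. Fix $n$ so large that $B=\bar S^{\,T(n)+r+1}$ satisfies $|B|^2\le n$.

On a free space $X$, Lemma 1 gives a continuous $c:X\to\{1,\dots,n\}$ that is injective on each set $Bx$. Run the algorithm on $X$ with parameter $n$ and identifiers $c$.

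For any $x$, extend the identifiers $b\mapsto c(bx)$ on $B$ to an $n$-vertex induced subgraph of the Cayley graph. For $a\in\bar S^r$, the point $ax$ has the same view in $X$ as $a$ has in this legitimate input. Hence the output on $X$ is defined and avoids $\mathcal P$. It is continuous because its value at $x$ depends only on $(c(bx))_{b\in B}$. ∎

## Appendix. The continuous Local Lemma

Nothing above uses this result. We include it so that all the theorems of [B1] are covered. The underlying idea is the method of conditional probabilities, as in [B1] and [FG], carried out here as one counting pass.

Let $X$ be a zero-dimensional Polish space. A **constraint** is a set $B\subseteq k^D$ of forbidden words on a finite domain $D\subset X$. A family of constraints is **continuous** if the following set is clopen for every $n$, every $B\subseteq k^n$ and all clopen $U_2,\dots,U_n$:
$$\{x_1:\ B\text{ is a constraint on some tuple of distinct points }(x_1,\dots,x_n)\in X\times U_2\times\dots\times U_n\}.$$
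Call these sets **test sets**.

**Theorem D** ([B1, Theorem 1.6]). *Suppose that in a continuous family every point lies in at most $v$ constraints, every domain has at most $r$ points, and every constraint forbids at most a fraction $p$ of the words on its domain. Here $v,r$ are positive integers. If $pv^r<1$, then some continuous $k$-coloring of $X$ avoids all forbidden words.*

*Proof.* For clopen $V$, let $V'$ be the set of points that share a domain with a different point of $V$. It is a finite union of test sets, so it is clopen. As $V$ runs through a countable clopen base, the sets $V\setminus V'$ cover $X$, and each meets every domain at most once. Make these sets disjoint and color them in order.

Call a forbidden word *alive* if it agrees with the colors assigned so far. When $x$ is colored, call a color *bad* for a constraint at $x$ if more than a fraction $v/k$ of that constraint's live words have this color at $x$. Each constraint has fewer than $k/v$ bad colors, so some color is bad for none. Give $x$ the least such color.

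The partial coloring stays continuous with clopen domain. Indeed, the set of current points at which a given color is bad is cut out by a finite union of test sets, in which each $U_j$ is a current color class or the uncolored set. So the final coloring is continuous.

At the end, a constraint $B$ with domain $D$ has at most $|B|(v/k)^{|D|}\le pv^r<1$ live words, and hence none. ∎
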